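\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\C{{\mathbb C}}\def\A{{\mathbb A}}\def\F{{\mathbb F}}
\def\sG{{\mathsf G}}\def\sn{{\mathsf n}}
\def\sC{{\mathsf C}}\def\sD{{\mathsf D}}
\def\ft{{\mathfrak t}}\def\fo{{\mathfrak o}}
\def\cC{{\mathcal C}}\def\cE{{\mathcal E}}\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}\def\cT{{\mathcal T}}\def\cV{{\mathcal V}}
\def\cZ{{\mathcal Z}}\def\AI{{\mathcal{AI}}}
\def\bK{{\bf K}}\def\ee{{\bf e}}\def\d{{\rm d}}
\def\tr{\operatorname{tr}}\def\diag{\operatorname{diag}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\leq{\leqslant}\def\geq{\geqslant}\def\bsl{\backslash}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

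\title[Central $L$-values on ${\bf GSp}(2)$]{A short proof of the asymptotic formula for central $L$-values on ${\bf GSp}(2)$ of square free level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Kuga and Tsuzuki for the average of twisted central spinor $L$-values weighted by Bessel periods, and of their equidistribution theorem for Satake parameters. The relative trace formula is replaced by a termwise estimate of a classical Poincar\'e series. The error term improves in the level aspect. Some constants in the original statements have to be corrected, and we show that the factor $2^{-l}$ in the original error term can fail at level one.
\end{abstract}
\maketitle

\section{Introduction}

The Bessel periods of a Siegel cusp form of degree $2$ are class group averages of its Fourier coefficients, and their squares are the natural harmonic weights for families of such forms. Kowalski, Saha and Tsimerman \cite{KST} determined the distribution of Satake parameters with these weights. Blomer \cite{Bl} evaluated moments of central spinor $L$-values for the field $\Q(i)$, and Waibel \cite{Wa} obtained the second moment in the level aspect. These works rest on Kitaoka's expansion of Poincar\'e series in symplectic Kloosterman sums and Bessel functions. Kuga and Tsuzuki \cite{KT2} treated the first moment for every imaginary quadratic field, with twists, uniformly in the weight and a square free level, and with an exponentially small error. They construct a relative trace formula from Shintani functions and analyze five families of orbital integrals.

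We show that neither formula is needed. As in \cite{Bl}, we start from Andrianov's identity and an approximate functional equation. Two observations then finish the proof.

First, the $nT$-th Fourier coefficient of a Poincar\'e series of weight $l$ and level $N$ can be estimated well enough by taking absolute values on $\Im Z=(l/n)1_2$. The bound saves a factor of about $n/(Nl)^2$ per unit of weight, while the approximate functional equation has length only $Nl$. Estimating the series directly is an idea from \cite{KSTnote}, where it gives qualitative orthogonality; see also \cite{Di} and the quantitative version in \cite{Da}. What matters here is to let the height depend on $n$.

Second, all primes dividing $N$, for old forms and new forms alike, are handled by inserting the weight $2^{\#\{q\,:\,q\mid(n,N)\}}$ in Andrianov's Dirichlet series. The factors this produces are, up to a normalization, those obtained in \cite{KT1} from local zeta integrals and local periods.

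\subsection{Main results}
Fix an imaginary quadratic field $E$ with discriminant $D$, class number $h_D$, number of units $w_D$ and quadratic character $\kappa_D$. Fix a character $\Lambda$ of ${\rm Cl}(E)$, and a character $\mu$ of $\A^\times/\Q^\times\R_{>0}$ whose conductor $M$ is a product of odd primes inert in $E$. Let $\chi$ be the primitive Dirichlet character with $\chi(p)=\mu_p(p)$ for $p\nmid M$, and $G(\chi)$ its Gauss sum. Put $\mu_E=\mu\circ{\rm N}_{E/\Q}$. The conductor of $\Lambda\mu_E$ is $M\fo_E$, so $\Lambda\mu_E={\bf1}$ only if $\Lambda$ and $\mu$ are trivial. Throughout,
\begin{center}
$l\geq8$ is even, and $N$ is a square free product of inert primes with $(N,M)=1$.
\end{center}

Let $\sG={\bf GSp}_2\subset{\bf GL}_4$ and $I_N=[{\bf Sp}_2(\Z):\Gamma_0^{(2)}(N)]$. The space $S_l(N)$ of cusp forms of weight $l$ on $\Gamma_0^{(2)}(N)$ has the norm
\[
\|\Phi\|^2=I_N^{-1}\int_{\Gamma_0^{(2)}(N)\bsl{\mathfrak h}_2}|\Phi(X+iY)|^2(\det Y)^{l-3}\,\d X\,\d Y .
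\]
Let $T_c$ $(c\in{\rm Cl}(E))$ represent the classes of positive half-integral matrices of discriminant $D$. In terms of the Fourier coefficients $a_\Phi(T)$, put
\[
r_\Phi(n)=n^{3/2-l}\sum_c\Lambda(c)\,a_\Phi(nT_c),\qquad R(\Phi)=r_\Phi(1),\qquad
\omega^\Phi=\Omega_l\frac{|R(\Phi)|^2}{\|\Phi\|^2},
\]
where
\[
\Omega_l=\frac{8c_l\,(|D|/4)^{3/2-l}}{w_Dh_D(1+\delta_{\Lambda^2,{\bf1}})},\qquad
c_l=\tfrac{\sqrt\pi}{4}(4\pi)^{3-2l}\,\Gamma(l-\tfrac32)\,\Gamma(l-2).
\]
This is the weight of \cite{KST,KT2}. As $l$ is even, it is unchanged by $\Lambda\mapsto\Lambda^{-1}$.

Decompose $S_l(N)$ orthogonally into subspaces $V_\pi(l,N)$ belonging to irreducible cuspidal representations $\pi$ of $\sG(\A)$. Let $\Pi(l,N)$ be the set of $\pi$ such that $R\neq0$ on $V_\pi(l,N)$. Let $N_\pi$ be the product of the primes at which $\pi$ is not spherical. For $p\nmid N_\pi$, the Satake parameter $y_p(\pi)=(a,b)$ is normalized so that the spinor factor $L(s,\pi_p)$ has inverse roots $a^{\pm1},b^{\pm1}$. We write $L(s,\pi,\mu)$ for the finite part of the twisted spinor $L$-function.

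For $\pi\in\Pi(l,N)$, the component $\pi_q$ has type IIIa or VIb if $q\mid N_\pi$, and type I or IIb if $q\mid N/N_\pi$ (\cite[\S3]{DPSS}, \cite{PS}). Let $\Phi_\pi^0\in S_l(N_\pi)$ be a newform in $\pi$, that is, a pure tensor which is an eigenvector of the operators $T_q$ $(q\mid N_\pi)$ of \S\ref{sec:local}. Put $\ft(s,\pi,\mu)=\prod_{q\mid N}\ft_q(s)$ and $\ft(\pi,\mu)=\ft(\frac12,\pi,\mu)$. Here $\ft_q=1$ for type VIb, $\ft_q=2$ for type IIIa, and for spherical $\pi_q$
\begin{equation}\label{eq:t}
\ft_q(s)=2(1+q^{-1})(1-q^{-4})\,L(1,\pi_q,{\rm Std})\Bigl\{1-\frac{q^{1/2}\tau_q}{q+1}\,t+t^2\Bigr\},
\end{equation}
with $t=\chi(q)q^{1/2-s}$ and $\tau_q=a+a^{-1}+b+b^{-1}$. Finally, set $\varepsilon_N=\chi(N)^2G(\chi)^4/M^2$ and
\[
P_\mu(n)=\begin{cases}
L(1,\kappa_D)\bigl(\log\frac{N}{4\pi^2n}+\frac{\Gamma'}{\Gamma}(l-1)\bigr)+L'(1,\kappa_D)&(\Lambda\mu_E={\bf1}),\\[2pt]
L(1,\Lambda\mu_E)&(\Lambda\mu_E\neq{\bf1}).
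\end{cases}
\]

\begin{thm}\label{thm:1}
There are constants $C_1\in(1,2]$, $C_2$ and $N_0$, depending only on $D$ and $M$, such that, uniformly in $l$ and $N$,
\begin{multline*}
\frac1{I_N}\sum_{\pi\in\Pi(l,N)}\omega^{\Phi_\pi^0}\,L(\tfrac12,\pi,\mu)\,\ft(\pi,\mu)\\
=P_\mu(1)+\varepsilon_NP_{\mu^{-1}}(1)+O\bigl(\min\{C_1^{-l},\,C_2^{\,l}N^{7-l}\}\bigr).
\end{multline*}
The error is $O(C_1^{-l}N^{-(l-6)/4})$ for all $N$, and $O(2^{-l}N^{-(l-6)/4})$ for $N\geq N_0$.
\end{thm}

Let $\Pi(l,N)^{\rm G,new}$ consist of the $\pi\in\Pi(l,N)$ with $N_\pi=N$ whose transfer to ${\bf GL}_4$ is cuspidal. Let $[Y_p^0]$ be the space of tempered Satake parameters and $\mu_p^{\rm Pl}$ its Plancherel measure. Let $\pi_p(y)$ be the spherical representation with parameter $y$, let $\AI$ denote automorphic induction, and put
\begin{equation}\label{eq:m}
\d{\mathfrak m}_p(y)=\frac{\zeta_p(2)\zeta_p(4)}{L_p(1,\kappa_D)L_p(1,\Lambda\mu_E)}\,
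\frac{L(\frac12,\pi_p(y)\times\AI(\Lambda)_p)\,L(\frac12,\pi_p(y),\mu_p)}{L(1,\pi_p(y),{\rm Ad})}\,\d\mu_p^{\rm Pl}(y).
\end{equation}
A subscript $S$ denotes a product over $p\in S$.

\begin{thm}\label{thm:2}
Suppose $\mu^2={\bf1}$. Let $S$ be a finite set of primes not dividing $DM$, and let $\alpha\in C([Y_S^0])$. Suppose that $N\to\infty$ through primes with $l$ fixed, or that $N=1$ and $l\to\infty$. Then
\begin{multline*}
\frac{1}{I_N(\log Nl)^{\delta(\Lambda\mu_E={\bf1})}}\sum_{\pi\in\Pi(l,N)^{\rm G,new}}\alpha(y_S(\pi))\,\omega^{\Phi_\pi^0}\,L(\tfrac12,\pi,\mu)\,\ft(\pi,\mu)\\
\longrightarrow\ 2\,{\mathfrak m}_S(\alpha)\times
\begin{cases}L(1,\kappa_D)&(\Lambda\mu_E={\bf1}),\\ L(1,\Lambda\mu_E)&(\Lambda\mu_E\neq{\bf1}).\end{cases}
\end{multline*}
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{KT2} in their full range of parameters; the second is stated there for $l\geq14$. The printed statements are not literally correct, and ours differ from them as follows.

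\begin{itemize}
\item[(a)] The main term in \cite{KT2} has an extra factor $\prod_{q\mid N}(1+q^{-2})$. It comes from the last local computation there, in which the coset $\xi=0$ is counted although it violates the support condition. This does not affect Theorem \ref{thm:2}.
\item[(b)] The braces in \eqref{eq:t} agree with those in \cite{KT2}, where $q^{1/2}\tau_q$ is written as $\tr(q^{-1}T_q+\eta_q)$. The numerical factor is given there as $2(q-1)q^{-5}$. Proposition \ref{prop:local} shows that summation over the old forms gives the factor in \eqref{eq:t}.
\item[(c)] For $\Lambda\mu_E\neq{\bf1}$, the main term in \cite{KT2} has an extra factor $2$ and different phases. For $N=M=1$ it equals $4L(1,\Lambda)$, whereas Theorem 1.2 there gives $2L(1,\Lambda)$, as we do.
\item[(d)] In \eqref{eq:m}, \cite{KT2} has $\zeta_p(1)$ in place of $L_p(1,\kappa_D)$. The two agree for split $p$. The constant is forced, since the case $\alpha=1$ requires ${\mathfrak m}_p$ to have mass one.
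\item[(e)] The error term in \cite{KT2} is $O(2^{-l+\#\{q\mid N\}}N^{-(l-6)/4})$. Theorem \ref{thm:1} contains this bound for $N\geq N_0$. For the finitely many other levels we obtain a base $C_1>1$, which we do not optimize. The next proposition shows that the base $2$ is false in general.
\end{itemize}

\begin{prop}\label{prop:lower}
Let $D=-11$ and $N=M=1$. For large $l$, the error term in Theorem \ref{thm:1} is $\gg l^{-1/2}\vartheta^{-l}$, where $\vartheta=(13+4\sqrt3)/11=1.81\ldots$.
\end{prop}

\subsection{Structure of paper}
In \S\ref{sec:prelim} we state the standard facts that we use. The Dirichlet series is introduced and expanded spectrally in \S\ref{sec:spectral}, and the theorems are proved in \S\ref{sec:proof}. Two computations are postponed. The estimate for Poincar\'e series is in \S\ref{sec:error}, together with Proposition \ref{prop:lower}, and the computation at $q\mid N$ is in \S\ref{sec:padic}. No result of \cite{KT2} is used. We do not track the dependence of the error on the Hecke operator, which \cite{KT2} needs for an application to Hecke fields.

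\section{Preliminaries}\label{sec:prelim}
Write $\ee(x)=e^{2\pi ix}$, $\sn(X)=\mat{1_2}{X}{0}{1_2}$ and $h(n)=\diag(n,n,1,1)$. The letter $C$ denotes a constant greater than $1$ which may change from line to line. Constants may depend on $D$, $M$ and the function $\alpha$, but not on $l$, $N$ or $n$ unless we say so.

\subsection{Local components}\label{sec:local}
Each $\pi\in\Pi(l,N)$ is of general, Yoshida or Saito--Kurokawa type \cite{Sc}. For $p\nmid N_\pi$ we have $|a|=|b|=1$ in the first two cases \cite{We}. In the third case $a=p^{1/2}$, and $|b|=1$ by Deligne's theorem.

Let $q\mid N$, let $\bK_0\subset\bK=\sG(\Z_q)$ be the Siegel congruence subgroup of level $q$, and put $\cV=\pi_q^{\bK_0}$. On $\cV$ define
\[
T_q=\sum_{X={}^tX\bmod q}\pi_q(\sn(X)h(q)),\qquad u=q^{-1}T_q .
\]
The eigenvalues of $u$, with multiplicity, are given by the Jacquet modules in \cite[Table A.3]{RS}; see also \cite[Table 3]{PS}:
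\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
{\rm I}&{\rm IIb}&{\rm IIIa}&{\rm VIb}\\ \hline
q^{1/2}a^{\pm1},\ q^{1/2}b^{\pm1}&q,\ q^{1/2}b^{\pm1}&\beta,\ \beta^{-1}\ \ (\beta^2\neq1)&\beta\ \ (\beta^2=1)
\end{array}
\end{equation}
For IIIa and VIb, $L(s,\pi_q)^{-1}=(1-\beta q^{-s-1/2})(1-\beta^{-1}q^{-s-1/2})$ (\cite[Table A.8]{RS}).

\subsection{Functional equation}
For $\pi\in\Pi(l,N)$, put
\[
\widehat L(s,\pi,\mu)=\Gamma_\C(s+\tfrac12)\,\Gamma_\C(s+l-\tfrac32)\,L(s,\pi,\mu),\qquad \Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s).
\]
This function is holomorphic apart from possible simple poles at $s=\frac32,-\frac12$, is bounded in vertical strips away from these points, and satisfies
\begin{equation}\label{eq:FE}
\widehat L(s,\pi,\mu)=\varepsilon_{N_\pi}\,(N_\pi M^2)^{1-2s}\,\widehat L(1-s,\pi,\mu^{-1}).
\end{equation}
See \cite{An,KR} for $N_\pi=1$, and \cite{KT1,Sc} in general. The root number is the product of the local ones, which are $(-1)^l=1$ at infinity, $\chi(q)^2$ at $q\mid N_\pi$, and $\varepsilon(\frac12,\mu_p)^4$ at $p\mid M$.

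\subsection{Bessel periods}
Let $T$ be the principal form of discriminant $D$. The Bessel period is a linear form $B$ on the finite part of $\pi$, which can be normalized so that
\begin{equation}\label{eq:dict}
r_\Phi(n)=n^{3/2}B\bigl(\pi(h(n))\Phi\bigr),\qquad\Phi\in V_\pi(l,N).
\end{equation}
By uniqueness of Bessel models, $B$ is a product of local forms $B_p$. They satisfy
\begin{equation}\label{eq:equiv}
B_p(\pi_p(\sn(X))v)=\psi_p(\tr TX)\,B_p(v),
\end{equation}
where $\psi_p$ has conductor $\Z_p$. For a spherical vector $v_0$, the formula of Andrianov and Sugano is
\begin{equation}\label{eq:AS}
\sum_{k\geq0}p^{3k/2-ks}B_p(\pi_p(h(p^k))v_0)=B_p(v_0)\,\frac{L(s,\pi_p)}{L_p(s+\frac12,\Lambda)} .
\end{equation}
For these facts see \cite{An,Su} and \cite[\S2]{KST}.

Let $\lambda_\pi(n)$ be the coefficients of the Dirichlet series $\prod_{p\nmid N}L(s,\pi_p)/L_p(s+\frac12,\Lambda)$. They are polynomials in the Satake parameters. By \eqref{eq:equiv} we have $B_q(T_q^kv)=q^{3k}B_q(\pi_q(h(q^k))v)$ for $v\in\cV$. Hence, for $n=n'\prod_{q\mid N}q^{k_q}$ with $(n',N)=1$,
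\begin{equation}\label{eq:Un}
r_\Phi(n)=R(U_n\Phi),\qquad U_n:=\lambda_\pi(n')\prod_{q\mid N}(q^{-3/2}T_q)^{k_q}\quad\text{on }V_\pi(l,N).
\end{equation}

\subsection{Poincar\'e series}
Let $\Gamma_\infty$ be the group of integral matrices $\sn(X)$. For a positive half-integral matrix $Q$, the series
\[
\cP_Q(Z)=\sum_{\gamma=\mat{*}{*}{\sC}{\sD}\in\Gamma_\infty\bsl\Gamma_0^{(2)}(N)}\det(\sC Z+\sD)^{-l}\,\ee(\tr Q\,\gamma\langle Z\rangle)
\]
belongs to $S_l(N)$. Unfolding gives (\cite{Kl}, \cite[(3.1.1)]{KST}, \cite{Di})
\begin{equation}\label{eq:unfold}
\langle\Phi,\cP_Q\rangle=8c_l\,I_N^{-1}(\det Q)^{3/2-l}a_\Phi(Q).
\end{equation}
The terms with $\sC=0$ add up to $\cP_Q^0(Z)=\sum_{U\in{\bf GL}_2(\Z)}\ee(\tr{}^tUQUZ)$.

\section{A Dirichlet series of Andrianov type: the spectral side}\label{sec:spectral}
Let $S$ be a finite set of primes not dividing $N$. Let $\alpha$ be a real polynomial in the quantities $a_p+a_p^{-1}+b_p+b_p^{-1}$ and $(a_p+a_p^{-1})(b_p+b_p^{-1})$ for $p\in S$. By the Satake isomorphism, there is a Hecke operator $\cT_\alpha$ acting on $V_\pi(l,N)$ by the real number $\alpha(y_S(\pi))$. For Theorem \ref{thm:1} only $\alpha=1$ is needed. With $\Phi$ running over an orthonormal basis of $S_l(N)$, put
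\[
F_\alpha=\frac{\Omega_l}{I_N}\sum_\Phi\overline{R(\cT_\alpha\Phi)}\,\Phi,\qquad A_\alpha(n)=r_{F_\alpha}(n).
\]
Let $\theta_N(n)$ be the number of divisors of $(n,N)$, so that $\theta_N(n)\leq2\sqrt n$. Define
\begin{equation}\label{eq:Z}
\cZ_\alpha(s,\mu)=L(s+\tfrac12,\Lambda\mu_E)\sum_{n\geq1}\frac{\theta_N(n)\chi(n)A_\alpha(n)}{n^s}.
\end{equation}
Since $\|T_q\|\leq q^3$ and $\lambda_\pi(n)\ll n$, we have $\|U_n\|\ll n^{3/2}$. Moreover, $F_\alpha=\cT_\alpha F_1$ and $R(\Phi)=I_N\Omega_l^{-1}\langle\Phi,F_1\rangle$. Therefore
\begin{equation}\label{eq:trivial}
A_\alpha(n)=I_N\Omega_l^{-1}\langle U_n\cT_\alpha F_1,F_1\rangle\ll n^{3/2}A_1(1),
\end{equation}
and \eqref{eq:Z} converges absolutely for $\Re s>5/2$. The following identity is proved in \S\ref{sec:padic}.

\begin{prop}\label{prop:local}
Let $\pi\in\Pi(l,N)$ and $q\mid N$. Let $v_0\in\cV$ be the component of $\Phi_\pi^0$ at $q$, scaled to have norm one. With $v$ running over an orthonormal basis of $\cV$, put
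\[
\cC(x)=\sum_vB_q\bigl((1+xu)(1-xu)^{-1}v\bigr)\,\overline{B_q(v)} .
\]
Then $\cC(x)=|B_q(v_0)|^2\,(1-x^2)\,L(s,\pi_q,\mu_q)\,\ft_q(s)$ for $x=\chi(q)q^{-s-1/2}$.
\end{prop}

\begin{prop}\label{prop:spectral}
We have
\begin{equation}\label{eq:spectral}
\cZ_\alpha(s,\mu)=\frac1{I_N}\sum_{\pi\in\Pi(l,N)}\alpha(y_S(\pi))\,\omega^{\Phi_\pi^0}\,L(s,\pi,\mu)\,\ft(s,\pi,\mu).
\end{equation}
With $\gamma(z)=(NM^2/4\pi^2)^z\,\Gamma(1+z)\Gamma(l-1+z)/\Gamma(l-1)$,
\begin{equation}\label{eq:FEZ}
\gamma(z)\cZ_\alpha(\tfrac12+z,\mu)=\varepsilon_N\,\gamma(-z)\cZ_\alpha(\tfrac12-z,\mu^{-1}).
\end{equation}
\end{prop}

\begin{proof}
Take an orthonormal basis of pure tensors in each $V_\pi(l,N)$. By \eqref{eq:Un}, the contribution of $\pi$ to \eqref{eq:Z} is an Euler product, with factor $L(s,\pi_p,\mu_p)$ at $p\nmid N$. At $q\mid N$, the Hecke $L$-function contributes $(1-x^2)^{-1}$ because $q$ is inert. The sum over $n$ contributes $\cC(x)$, because $1+2\sum_{k\geq1}(xu)^k=(1+xu)(1-xu)^{-1}$. This proves \eqref{eq:spectral}.

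For $q\mid N/N_\pi$, the substitution $(s,\mu)\mapsto(1-s,\mu^{-1})$ inverts $t$ in \eqref{eq:t}. It therefore divides $\ft_q(s)$ by $t^2=\chi(q)^2q^{1-2s}$. Together with \eqref{eq:FE}, this shows that every term of \eqref{eq:spectral} satisfies \eqref{eq:FEZ}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
The next proposition, proved in \S\ref{sec:error}, is all we need to know about the coefficients.

\begin{prop}\label{prop:coeff}
We have $A_\alpha(n)=m_\alpha(n)+\varrho(n)$, where
\begin{equation}\label{eq:rho}
|\varrho(n)|\leq C^l\,l^{-l}N^{6-l}\,n^{-5/2}\max\Bigl(1,\frac n{Nl}\Bigr)^{l+2}.
\end{equation}
The function $m_\alpha$ is independent of $l$ and $N$, and is supported on finitely many integers composed of primes in $S$. For $\alpha=1$ it is $\delta_{n,1}$.
\end{prop}

In particular $A_1(1)\ll1$, so \eqref{eq:trivial} also gives $\varrho(n)\ll n^{3/2}$.

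\subsection{The approximate functional equation}
The function $(1-z^2)\gamma(z)\cZ_\alpha(\frac12+z,\mu)$ is entire; the factor $1-z^2$ removes the poles, as in \cite{Bl}. It decays rapidly in vertical strips by the Phragm\'en--Lindel\"of principle. Integrate it against $\d z/z$ on the lines $\Re z=\pm3$ and apply \eqref{eq:FEZ}. We get
\begin{equation}\label{eq:AFE}
\cZ_\alpha(\tfrac12,\mu)=J(\mu)+\varepsilon_NJ(\mu^{-1}),\qquad
J(\mu)=\sum_{n\geq1}\frac{\theta_N(n)\chi(n)}{\sqrt n}A_\alpha(n)V_\mu(n),
\end{equation}
where
\[
V_\mu(n)=\frac1{2\pi i}\int_{\Re z=3}L(1+z,\Lambda\mu_E)\,\gamma(z)\,(1-z^2)\,n^{-z}\,\frac{\d z}z .
\]

\begin{lem}\label{lem:V}
For integers $\sigma$ we have, with $C$ independent of $\sigma$,
\begin{align}
|V_\mu(n)|&\leq\Bigl(\frac{C\sigma Nl}{n}\Bigr)^\sigma&&(1\leq\sigma\leq l+2),\label{eq:V1}\\
|V_\mu(n)-P_\mu(n)|&\leq\Bigl(\frac{C\sigma n}{Nl}\Bigr)^\sigma&&(2\leq\sigma\leq l-2).\label{eq:V2}
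\end{align}
\end{lem}

\begin{proof}
On the line $\Re z=\sigma$ the $L$-function is bounded, and
\begin{equation}\label{eq:gamma}
|\Gamma(l-1+z)|\leq(2l)^\sigma\Gamma(l-1),\qquad|(1-z^2)\Gamma(z)|\leq\Gamma(\sigma+4)|z|^{-2}.
\end{equation}
This gives \eqref{eq:V1}.

Next move the line to $\Re z=-\sigma$. The product $\Gamma(1+z)L(1+z,\Lambda\mu_E)$ has at most simple poles at $z=0,-1$, and no others. So we cross only the pole at $z=0$, where the residue is $P_\mu(n)$. On the new line, Hecke's functional equation gives $|\Gamma(1+z)L(1+z,\Lambda\mu_E)|\leq C^\sigma|\Gamma(-z)|$. Also
\[
\frac{|\Gamma(l-1+z)|}{\Gamma(l-1)}\leq\frac1{(l-2)\cdots(l-1-\sigma)}\leq((l-2)!)^{-\sigma/(l-2)}\leq\Bigl(\frac Cl\Bigr)^\sigma .
\]
The second bound in \eqref{eq:gamma}, applied to $-z$, now gives \eqref{eq:V2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Put $\cM_\alpha(\mu)=\sum_n\chi(n)m_\alpha(n)n^{-1/2}P_\mu(n)$. We prove that
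\begin{equation}\label{eq:main}
\cZ_\alpha(\tfrac12,\mu)=\cM_\alpha(\mu)+\varepsilon_N\cM_\alpha(\mu^{-1})+O\bigl(\min\{C_1^{-l},\,C_2^{\,l}N^{7-l}\}\bigr).
\end{equation}
By \eqref{eq:spectral}, the theorem is the case $\alpha=1$. Since $\theta_N=1$ on the support of $m_\alpha$,
\begin{equation}\label{eq:err}
J(\mu)-\cM_\alpha(\mu)\ll\sum_{m_\alpha(n)\neq0}|V_\mu(n)-P_\mu(n)|+\sum_{n\geq1}|\varrho(n)V_\mu(n)| .
\end{equation}
The first sum is at most $C^lN^{2-l}$, by \eqref{eq:V2} with $\sigma=l-2$. In the second sum, apply \eqref{eq:V1} with $\sigma=1$ for $n\leq Nl$ and with $\sigma=l+2$ for $n>Nl$. In both ranges \eqref{eq:rho} gives $|\varrho(n)V_\mu(n)|\leq C^lN^{7-l}n^{-5/2}$. Thus the error is $O(C_2^lN^{7-l})$.

For $l\geq8$ we have $l-7-\frac{l-6}4\geq\frac l{16}$. Hence $C_2^lN^{7-l}\leq2^{-l}N^{-(l-6)/4}$ for $N\geq N_0:=(2C_2)^{16}$.

It remains to show that \eqref{eq:err} decays exponentially as $l\to\infty$ with $N<N_0$. Fix $\delta>0$ so small that \eqref{eq:rho} gives $|\varrho(n)|\leq l^22^{-l}n^{-5/2}$ for $n\leq\delta l^2$ and large $l$. Since $V_\mu(n)\ll l$, these $n$ contribute $O(l^32^{-l})$ to the second sum. Now take $\sigma=\lfloor\delta'l\rfloor$, with $\delta'>0$ fixed and small enough. Then \eqref{eq:V2} bounds the first sum by $O(2^{-\sigma})$, and \eqref{eq:V1} bounds the rest of the second sum by a constant times
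\[
\sum_{n>\delta l^2}n^{3/2}\Bigl(\frac{\delta l^2}{2n}\Bigr)^\sigma\ll l^5\,2^{-\sigma}.
\]
The same bounds hold for $\mu^{-1}$, and \eqref{eq:main} follows from \eqref{eq:AFE}. \qed

\subsection{Proof of Theorem \ref{thm:2}}
For $\pi\in\Pi(l,N)^{\rm G,new}$ we have $y_S(\pi)\in[Y_S^0]$ and $\ft(\pi,\mu)>0$. Also $L(\frac12,\pi,\mu)\geq0$ by \cite{LR}, since the transfer of $\pi$ twisted by $\mu$ is cuspidal and symplectic. By the Weierstrass approximation theorem, we may therefore assume that $\alpha$ is a polynomial as in \S\ref{sec:spectral}.

\smallskip
\emph{The main term.} By \cite[Theorem 1.6]{KST}, as $l\to\infty$ the measures $\sum_{\pi\in\Pi(l,1)}\omega^{\Phi_\pi^0}\delta_{y_S(\pi)}$ converge weakly to $\nu_S$, where
\[
\d\nu_p=\frac{L(\frac12,\pi_p(y)\times\AI(\Lambda)_p)}{L_p(1,\kappa_D)}\,\d\mu^{\rm ST},\qquad
\d\mu^{\rm ST}=\frac{\zeta_p(2)\zeta_p(4)}{L(1,\pi_p(y),{\rm Ad})}\,\d\mu_p^{\rm Pl}.
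\]
Here $\mu^{\rm ST}$ is the Sato--Tate measure, and the second identity is Macdonald's formula. We use this theorem only to identify the constants $m_\alpha(n)$. Let $n$ be composed of primes in $S$, and write $\lambda_y(n)$ for $\lambda_\pi(n)$ as a function of $y=y_S(\pi)$. For $N=1$ we have $A_\alpha(n)=\sum_\pi\omega^{\Phi_\pi^0}\alpha(y_S(\pi))\lambda_\pi(n)$. Letting $l\to\infty$ in Proposition \ref{prop:coeff} gives $m_\alpha(n)=\int\alpha(y)\lambda_y(n)\,\d\nu_S(y)$. Hence
\[
\sum_n\frac{\chi(n)m_\alpha(n)}{\sqrt n}=\int\alpha(y)\prod_{p\in S}\frac{L(\frac12,\pi_p(y_p),\mu_p)}{L_p(1,\Lambda\mu_E)}\,\d\nu_S(y)={\mathfrak m}_S(\alpha).
\]
We have $\varepsilon_N=1$. If $\Lambda\mu_E={\bf1}$, then $P_\mu(n)=L(1,\kappa_D)\log Nl+O(1)$ on the support of $m_\alpha$. So \eqref{eq:main} gives the asserted limit for the sum over all of $\Pi(l,N)$. It remains to discard three kinds of terms (cf.\ \cite[\S8]{Bl} and \cite{KT1}).

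\smallskip
\emph{Old forms.} These occur only when $N$ is prime and $l$ is fixed. They come from finitely many $\pi$ of level one, and $\ft(\pi,\mu)\ll1$ by \S\ref{sec:local}. Their contribution is $O_l(N^{-3})$.

\smallskip
\emph{Saito--Kurokawa lifts.} We use the familiar device of amplifying a non-tempered Hecke eigenvalue. Let $W_\pi$ be the sum of $\omega^\Phi/I_N$ over an orthonormal basis of $V_\pi(l,N)$. Then $\sum_\pi W_\pi=A_1(1)\ll1$. If $N_\pi=N$, Proposition \ref{prop:local} with $x\to0$ gives $W_\pi=\omega^{\Phi_\pi^0}\ft(\pi,\mu)/I_N$.

Fix an inert prime $p$; we may assume $p\neq N$. The series $\sum_k\lambda_\pi(p^k)X^k$ equals
\[
\frac{1+p^{-1/2}X}{(1-p^{1/2}X)(1-bX)(1-b^{-1}X)}
\]
for a Saito--Kurokawa lift, so that $\lambda_\pi(p^k)\gg p^{k/2}$ for large $k$. For the other $\pi$ we have $\lambda_\pi(p^k)\ll k^3$. Choose $p^k\asymp(Nl)^{4/3}$. By \eqref{eq:rho},
\[
\sum_\pi W_\pi\lambda_\pi(p^k)=A_1(p^k)\ll C^lN^6(Nl)^{-(2l+8)/3}\ll1 .
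\]
So the lifts have total weight $O((Nl)^{-2/3+\epsilon})$.

For a lift, $L(s,\pi,\mu)$ equals $L(s+\frac12,\chi)L(s-\frac12,\chi)L(s,f\times\chi)$ apart from the Euler factor at $N$. Here $f$ is a newform of weight $2l-2$ and level dividing $N$. The convexity bound on a small circle around $s=\frac12$ gives $L(\frac12,\pi,\mu)\ll(Nl)^{1/2+\epsilon}$. Thus the new lifts contribute $O((Nl)^{-1/6+\epsilon})$.

\smallskip
\emph{Yoshida lifts.} These do not occur for $N=1$, so $l$ is fixed and constants may depend on it. Each is determined by a pair of newforms $f,g$ of level $N$ and weights $2l-2$ and $2$, with $L(s,\pi)=L(s,f)L(s,g)$. The period formula for Yoshida lifts \cite[\S1.4]{DPSS} gives
\[
\omega^{\Phi_\pi^0}\ll\frac{|L(\frac12,f\times\AI(\Lambda))\,L(\frac12,g\times\AI(\Lambda))|}{L(1,{\rm Sym}^2f)\,L(1,{\rm Sym}^2g)\,L(1,f\times g)} .
\]
The forms $f,g$ are not dihedral and not twists of each other, so the denominator is $\gg N^{-\epsilon}$ (\cite{HL,RW}). Both $L(\frac12,f\times\AI(\Lambda))$ and $L(\frac12,f\times\chi)$ have approximate functional equations of length $O(N^{1+\epsilon})$. By the large sieve \cite[Theorem 7.26]{IK}, their second moments over $f$ are $O(N^{1+\epsilon})$. Hence
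\[
\sum_f|L(\tfrac12,f\times\AI(\Lambda))\,L(\tfrac12,f\times\chi)|\ll N^{1+\epsilon},
\]
and likewise for $g$. As $I_N\asymp N^3$, the contribution is $O(N^{-1+\epsilon})$. \qed

\section{Error term estimates}\label{sec:error}

\subsection{Proof of Proposition \ref{prop:coeff}}

\begin{lem}\label{lem:P}
For $Z=X+iy1_2$ with $y>0$,
\[
\cP_Q(Z)-\cP_Q^0(Z)\ll_Q N^2(Ny)^{4-l}\max\bigl(1,(Ny)^{-1}\bigr)^{l+2}.
\]
\end{lem}

\begin{proof}
For every $Y>0$ we have
\begin{equation}\label{eq:theta}
\sum_{U\in{\bf GL}_2(\Z)}\exp(-2\pi\tr{}^tUQUY)\ll_Q(\det Y)^{-1}.
\end{equation}
Indeed, we may assume that $Y$ is reduced, so that $Y\geq\frac12\diag(y_{11},y_{22})$. Letting the two columns of $U$ run independently over $\Z^2-\{0\}$ gives the bound $O_Q(y_{11}^{-1}y_{22}^{-1})$.

Group the terms of $\cP_Q-\cP_Q^0$ by the bottom row $(N\sC,\sD)$ of $\gamma$ modulo ${\bf GL}_2(\Z)$. Put $t=Ny$ and $j=|\det(N\sC Z+\sD)|$, so that $\det\Im\gamma\langle Z\rangle=y^2/j^2$. By \eqref{eq:theta},
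\[
\cP_Q(Z)-\cP_Q^0(Z)\ll_Q y^{-2}\sum_{(\sC,\sD)}j^{2-l},
\]
where we extend the sum to all classes of coprime symmetric pairs with $\sC\neq0$. This sum is periodic in $X'=NX$, so we may assume that the entries of $X'$ lie in $[0,1]$.

Since $\sC\,{}^t(\sC X'+\sD)$ is symmetric, $j^2$ is the Gram determinant of the real $2\times4$ matrix $(t\sC,\ \sC X'+\sD)$. Thus $j^2$ is the sum of the squares of its $2\times2$ minors. This gives two lower bounds.

The first is $j\geq\min(t,t^2)$. It is clear if $\det\sC\neq0$. Otherwise we may assume that the second row of $\sC$ is zero, and then some minor is a non-zero integer multiple of $t$.

The second is $j\gg\min(1,t)^2|\det(i\sC+\sD)|$, which holds because $X'$ is bounded. The Siegel Eisenstein series of weight $4$ converges absolutely \cite{Kl}, so $\sum j^{-4}\ll\min(1,t)^{-8}$. Altogether,
\[
y^{-2}\sum j^{2-l}\ll N^2t^{-2}\min(t,t^2)^{6-l}\min(1,t)^{-8}=N^2t^{4-l}\max(1,t^{-1})^{l+2}.\qedhere
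\]
\end{proof}

The operator $\cT_\alpha$ is a finite linear combination, independent of $l$ and $N$, of operators
\[
\Phi\longmapsto\nu(g)^l(\det\sD)^{-l}\,\Phi(g\langle Z\rangle),
\]
where $g=\mat{*}{*}{0}{\sD}\in\sG(\Z[p^{-1}:p\in S])$ has similitude $\nu(g)>0$. Such an operator sends $(\det Q)^{l/2}\ee(\tr QZ)$ to a root of unity times $(\det Q')^{l/2}\ee(\tr Q'Z)$, where $Q'=\nu(g)\sD^{-1}Q\,{}^t\sD^{-1}$ and the root of unity does not depend on $l$.

Put $d_Q=4\det Q/|D|$. It follows that $R(\cT_\alpha\Phi)$ is a fixed linear combination of the numbers $d_Q^{-l/2}a_\Phi(Q)$, over finitely many $Q$ for which $d_Q$ is an $S$-unit. By \eqref{eq:unfold},
\[
F_\alpha=\sum_Qb_Q\,d_Q^{\,l/2}\,\cP_Q,
\]
with $b_Q$ independent of $l$ and $N$. Let $m_\alpha(n)$ be the contribution of the series $\cP_Q^0$ to $A_\alpha(n)$. Only those $Q$ with $d_Q=n^2$ contribute, so
\[
m_\alpha(n)=n^{3/2}\sum_{Q,c}b_Q\,\Lambda(c)\,\#\{U\in{\bf GL}_2(\Z):{}^tUQU=nT_c\}.
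\]
This has the stated independence and support. For $\alpha=1$ we have
\[
F_1=\frac{1}{w_Dh_D(1+\delta_{\Lambda^2,{\bf1}})}\sum_c\overline{\Lambda(c)}\,\cP_{T_c}.
\]
The number of $U$ with ${}^tUT_{c'}U=T_c$ is $w_D(\delta_{c',c}+\delta_{c',c^{-1}})$, and therefore $m_1(n)=\delta_{n,1}$.

Finally, the $nT_c$-th Fourier coefficient of $\cP_Q-\cP_Q^0$ is bounded by
\[
e^{2\pi ny\tr T_c}\sup_X|(\cP_Q-\cP_Q^0)(X+iy1_2)|
\]
for every $y>0$. Take $y=l/n$, apply Lemma \ref{lem:P} and multiply by $n^{3/2-l}$. The result is \eqref{eq:rho}. \qed

\subsection{Proof of Proposition \ref{prop:lower}}
This subsection is not needed for the theorems. The positive terms found below correspond to the term $w_2({\rm r})$ of \cite{KT2}.

Here $h_D=1$, $T=\mat{1}{1/2}{1/2}{3}$ and $F_1=\frac14\cP_T$. The function $F^0=\frac14\cP_T^0$ is the sum of $\ee(\tr T'Z)$ over the matrices $T'$ equivalent to $T$. Put $d=\sqrt{11}$, $\theta=(1-id)/2$ and $Y_0=\frac d2T^{-1}$. For $\xi=x_1+x_2\theta\in\C$, put $X_\xi=\mat{-x_1-3x_2}{x_1}{x_1}{x_2}$. For $\Phi\in S_l(1)$, the function $v^l\Phi(X_\xi+ivY_0)$ on the hyperbolic space $\{(\xi,v):v>0\}$ is ${\bf SL}_2(\fo_E)$-invariant \cite{An}.

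Let $\widehat\zeta(s)=(d/2\pi)^s\Gamma(s)\zeta_E(s)$. The completed Eisenstein series of ${\bf SL}_2(\fo_E)$ is \cite[Chapter 8]{EGM}
\[
\cE_z=\widehat\zeta(1+z)v^{1+z}+\widehat\zeta(1-z)v^{1-z}+v\sum_{0\neq\nu\in\fo_E}\sigma_z(\nu)K_z\Bigl(\frac{4\pi|\nu|v}d\Bigr)\ee\Bigl(\tr_{\C/\R}\frac{\nu\xi}{id}\Bigr).
\]
It is regular at $z=0$, where $\sigma_0(\nu)$ is a fixed positive multiple of the number of ideals dividing $\nu$. In particular $\cE_0\ll v^2+v^{-2}$. Give $\C/\fo_E$ volume one. Choose a fundamental domain ${\mathcal F}\subset(\C/\fo_E)\times[v_1,\infty)$, with $v_1>0$, which contains the region $v>1$. Unfolding gives
\begin{equation}\label{eq:RS}
\int_{\mathcal F}\cE_z\,F_1\,v^{l-3}\,\d\xi\,\d v=H_l\,\gamma(z)\,\cZ_1(\tfrac12+z,{\bf1}),\qquad H_l=\frac{d}{2\pi}\cdot\frac{\Gamma(l-1)}{(2\pi d)^{l-1}} .
\end{equation}

Set $z=0$, and fix $\epsilon>0$ with $Y_0\geq2\epsilon1_2$. Bounding each Fourier coefficient by Lemma \ref{lem:P} with $y=\epsilon v$, we get $|F_1-F^0|\leq C^lv^{4-l}e^{-\epsilon v}$ on ${\mathcal F}$. Also $F^0\ll v^{-2}$ by \eqref{eq:theta}. At the cost of $O(C^l)$, we may therefore replace $F_1$ by $F^0$ in \eqref{eq:RS}, and then ${\mathcal F}$ by $(\C/\fo_E)\times\R_{>0}$.

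Now integrate termwise. The term $T'=T$ gives $H_l$ times
\[
\lim_{z\to0}\bigl\{\gamma(z)\zeta_E(1+z)+\gamma(-z)\zeta_E(1-z)\bigr\}=2P_{\bf1}(1),
\]
which is the main term. Every other $T'$ picks out one $\nu\neq0$ and contributes a positive amount. For $T'=\mat{1}{-1/2}{-1/2}{3}$ we have $\tr T'Y_0=13/d$ and $\tr T'X_\xi=-2x_1$, so that $\nu=2\bar\theta$ and $|\nu|=2\sqrt3$. Since $K_0(x)\gg x^{-1/2}e^{-x}$ for $x\geq1$, this $T'$ contributes
\[
\gg\int_0^\infty K_0\Bigl(\frac{8\sqrt3\,\pi v}{d}\Bigr)e^{-26\pi v/d}\,v^{l-2}\,\d v\gg\Gamma(l-\tfrac32)(2\pi d\vartheta)^{-l}\gg H_l\,l^{-1/2}\vartheta^{-l}.
\]
As $C^l/H_l$ decays faster than any exponential, the proposition follows. \qed

\section{The $p$-adic computation at the level}\label{sec:padic}
We prove Proposition \ref{prop:local}. We write $B=B_q$ and $h=h(q)$, and omit $\pi_q$ from the notation. Put $w=\mat{0}{1_2}{-1_2}{0}$. The Atkin--Lehner element $\eta=h^{-1}w$ acts on $\cV$ as a unitary involution. Let $e$ be the orthogonal projection of $\cV$ onto its $\bK$-fixed vectors.

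\begin{lem}\label{lem:local}
On $\cV$ we have
\[
u^*=\eta u\eta,\qquad uu^*=1+(q^4-1)e,\qquad B(\eta uv)=B(v).
\]
\end{lem}

\begin{proof}
Identify $\bK/\bK_0$ with the set of the $(q+1)(q^2+1)$ Lagrangian planes in $\F_q^2\oplus\F_q^2$, with base point $L_\infty=\F_q^2\oplus0$. For $v\in\cV$ and $L=kL_\infty$, put $v_L=kv$. The planes transversal to $L_\infty$ are $L_X=\sn(X)wL_\infty=\{(Xz,z)\}$, with $X$ symmetric. Hence $A:=u\eta$ is given by
\[
qAv=\sum_Xv_{L_X}.
\]
This is the Hecke operator of the double coset $\bK_0w\bK_0$, which is its own inverse. So $A$ is self-adjoint. This gives the first formula, and also $uu^*=A^2$.

The number of $L_X$ transversal to a given plane $L$ is $q^3$ if $L=L_\infty$, and $q^3-q^2$ otherwise. Indeed, up to $\bK_0$, the condition in the other two cases is $\det X\neq0$ or $x_{22}\neq0$. Therefore $q^2A^2v=q^2v+(q^3-q^2)\sum_Lv_L$, which is the second formula.

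For the third, put $f(L)=B(h^{-1}v_L)$. By \eqref{eq:equiv}, $f(\sn(X)L)=\psi_q(q^{-1}\tr TX)f(L)$. A plane containing a non-zero vector $(z,0)$ is fixed by $\sn(z\,{}^tz)$, and ${}^tzTz\not\equiv0\pmod q$ because $q$ is inert. So $f$ is supported on the planes $L_X$. We have $B(\eta v)=f(L_0)$, and $qB(\eta Av)$ is the sum of $f$ over the planes transversal to $L_0$. Thus
\[
qB(\eta Av)=f(L_0)\sum_{\det X\neq0}\psi_q(q^{-1}\tr TX)=q\,f(L_0).
\]
To see the last step, note that the sum over all $X$ vanishes. The singular $X$ form $q+1$ lines $\F_q\,z\,{}^tz$ and contribute $1-(q+1)$. Replacing $v$ by $\eta v$ gives the third formula.
\end{proof}

\subsection{New vectors}
For type VIb, \eqref{eq:table} gives
\[
\cC(x)=|B(v_0)|^2\,\frac{1+\beta x}{1-\beta x}=|B(v_0)|^2\,\frac{1-x^2}{(1-\beta x)^2}.
\]
For type IIIa we have $e=0$, so $u$ is unitary and $\eta u\eta=u^{-1}$. If $uv_0=\beta v_0$, then $\eta v_0$ has the eigenvalue $\beta^{-1}\neq\beta$. Hence $\{v_0,\eta v_0\}$ is an orthonormal basis of $\cV$. Moreover $B(v_0)=\beta B(\eta v_0)$ with $|\beta|=1$. Therefore
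\[
\cC(x)=|B(v_0)|^2\Bigl(\frac{1+\beta x}{1-\beta x}+\frac{1+\beta^{-1}x}{1-\beta^{-1}x}\Bigr)=\frac{2\,|B(v_0)|^2\,(1-x^2)}{(1-\beta x)(1-\beta^{-1}x)} .
\]

\subsection{Old vectors}
Now $v_0$ is spherical, and $e$ is the projection onto $\C v_0$. Put $\tau=\tau_q$, $\tau'=2+(a+a^{-1})(b+b^{-1})$ and
\begin{align*}
\Delta(x)&=L(s,\pi_q,\mu_q)^{-1}=1-q^{1/2}\tau x+q\tau'x^2-q^{3/2}\tau x^3+q^2x^4,\\
g(x)&=1-\frac{q^{3/2}\tau}{q+1}\,x+q^2x^2,\qquad
\Theta=\prod_{\pm,\pm}(q-a^{\pm1}b^{\pm1}).
\end{align*}
We have $t=qx$ and $L(1,\pi_q,{\rm Std})=q^5/((q-1)\Theta)$. So the claim is that $\cC$ equals
\[
\cC_0(x)=|B(v_0)|^2\,\frac{2(q^4-1)(q+1)}{(q-1)\Theta}\cdot\frac{(1-x^2)g(x)}{\Delta(x)} .
\]
Both functions are holomorphic on $|x|\geq1$, including $\infty$. For $\cC$ this holds because the eigenvalues in \eqref{eq:table} have modulus greater than $1$. For $\cC_0$, the only possible zero of $\Delta$ in this region is a simple zero at $x=1$. Both functions are real at $\infty$. It is therefore enough to compare their real parts on $|x|=1$.

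Write $B(v)=\langle v,v^*\rangle$, so that $\cC(x)=\langle(1+xu)(1-xu)^{-1}v^*,v^*\rangle$. For $|x|=1$, the usual formula for the real part of a Cayley transform, Lemma \ref{lem:local} and \eqref{eq:AS} give
\begin{align*}
\Re\cC(x)&=\bigl\langle(1-xu)^{-1}(1-uu^*)(1-\bar xu^*)^{-1}v^*,v^*\bigr\rangle\\
&=-(q^4-1)\,\bigl|B((1-xu)^{-1}v_0)\bigr|^2
=-(q^4-1)\,|B(v_0)|^2\,\Bigl|\frac{1-x^2}{\Delta(x)}\Bigr|^2 .
\end{align*}
On the other hand, expanding the product gives $\Theta=(q+1)^2(q^2+1-q\tau')+q^2\tau^2$, and then
\[
x\,g(x)\Delta(x^{-1})-x^{-1}g(x^{-1})\Delta(x)=\frac{q-1}{q+1}\,\Theta\,(x^{-1}-x);
\]
the coefficients of $x^{\pm2}$ and $x^{\pm3}$ on the left cancel. Multiply this identity by $x^{-1}-x$. On $|x|=1$, the left side becomes $2\Re\bigl((1-x^2)g(x)\overline{\Delta(x)}\bigr)$, and $(x^{-1}-x)^2=-|1-x^2|^2$. Hence $\Re\cC_0=\Re\cC$ on the unit circle. \qed

\end{document}
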